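\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, total={6.5in, 9.1in}]{geometry}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Sloshing asymptotics for a triangular prism]{A short proof of the sloshing eigenvalue asymptotics for a triangular prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sloshing problem on a triangular prism whose walls meet the free surface at angles $\frac{\pi}{2q}$ and $\frac{\pi}{2r}$. Mayrand, Senécal and St-Amant proved a two-term lower bound for the eigenvalue counting function, showed that it is sharp when both angles are $\frac{\pi}{4}$, and conjectured that it is sharp for all $q$ and $r$. We give a short, self-contained proof of their results. Freezing the spectral parameter reduces the problem to a single Robin Laplacian on the triangle. Its edge waves and surface waves both come from folding one exponential, and they can be counted without estimates from lattice point theory. Combined with the known asymptotics in dimension two, the argument also proves the conjectured two-term formula.
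\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sloshing problem}

Let the boundary of a bounded Lipschitz domain $\Omega$ be divided into a free surface $\Gamma_S$ and walls $\Gamma_N$. The frequencies of small oscillations of an ideal fluid filling $\Omega$ are determined by the eigenvalues $\sigma$ of
\begin{equation}\label{eq:sloshing}
\Delta\Phi=0 \ \text{ in }\Omega,\qquad \dn\Phi=0\ \text{ on }\Gamma_N,\qquad \dn\Phi=\sigma\Phi\ \text{ on }\Gamma_S,
\end{equation}
where $\mathbf n$ is the outer normal. These are the min-max values of $\int_\Omega|\nabla\Phi|^2/\int_{\Gamma_S}|\Phi|^2$ over $H^1(\Omega)$. We write $N(\sigma)$ for the number of eigenvalues below $\sigma$, counted with multiplicity.

\subsection{The prism}

Let $q,r$ be positive integers, not both $1$. Let $\Sigma$ be the triangle in the half-plane $y<0$ with angle $\alpha=\frac{\pi}{2q}$ at the vertex $A=(0,0)$ and angle $\beta=\frac{\pi}{2r}$ at the vertex $B=(L,0)$. Write $\mathcal S$ for the side $AB$ and $\mathcal W$ for the rest of $\partial\Sigma$. We take $\Omega=\Sigma\times(0,M)$ and $\Gamma_S=\mathcal S\times(0,M)$, and put $\lambda_n=n\pi/M$ for $n\ge0$. Throughout, $C$ and $c$ denote positive constants depending only on $\Omega$.

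\subsection{Motivation and earlier work}

The leading term $\frac{LM}{4\pi}\sigma^2$ of $N(\sigma)$ does not see the angles, so one looks for them in the second term. In dimension two they were found by Levitin, Parnovski, Polterovich and Sher. For our triangles their result reads as follows.

\begin{thm}[{\cite[Theorem 1.1 and Proposition 1.3]{LPPS}}]\label{thm:LPPS}
The sloshing eigenvalues $0=\tau_1<\tau_2\le\cdots$ of $\Sigma$, with free surface $\mathcal S$, satisfy
\[
\frac{L\tau_j}{\pi}=j-\frac12-\frac{q+r}{4}+o(1),\qquad j\to\infty.
\]
\end{thm}

In higher dimensions, two-term Steklov asymptotics have been obtained for cuboids \cite{GLPS}, for domains with reflex edges under a non-periodicity assumption \cite{Ivrii}, and, in a recent preprint, for the regular tetrahedron \cite{Park}. The prism was studied by Mayrand, Senécal and St-Amant \cite{MSS}. They constructed approximate eigenfunctions from waves on a sloping beach and deduced a lower bound for $N(\sigma)$. Our purpose is to simplify their proof.

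\subsection{Main results}

Let $\nu=1$ if $q$ and $r$ are both odd, and $\nu=0$ otherwise. Let $\kappa=\frac12$ if exactly one of them is odd, and $\kappa=0$ otherwise. Let $\mathcal P$ be the list, with repetitions, of the angles $p\alpha$ ($p$ odd, $0<p<q$) and $p\beta$ ($p$ odd, $0<p<r$). Its length $J=\floor{q/2}+\floor{r/2}$ satisfies $J+\nu+\kappa=\frac{q+r}2$. Put
\[
\vartheta_\alpha(\xi)=-\sum_{j=1}^{q-1}\arctan(\xi\cot j\alpha),\qquad \theta_\alpha(t)=\vartheta_\alpha\big(\sqrt{1-t^2}\big),
\]
and define $\vartheta_\beta,\theta_\beta$ likewise.

There are two families of \emph{quasi-eigenvalues} in \cite{MSS}. Those of the edge waves are the numbers $\lambda_n\sin\omega$ with $\omega\in\mathcal P$ and $n\ge1$, together with the $\lambda_n$ themselves if $\nu=1$. Those of the surface waves are, for each $n\ge0$, the solutions $s>\lambda_n$ of
\begin{equation}\label{eq:quant}
L\sqrt{s^2-\lambda_n^2}+\theta_\alpha(\lambda_n/s)+\theta_\beta(\lambda_n/s)+\kappa\pi\in\pi\Z .
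\end{equation}
Let $N^e$ and $N^s$ be the two counting functions, and let $G=G^e+G^s$, where
\begin{align*}
G^e(\sigma)&=\frac{M\sigma}{\pi}\Big(\nu+\sum_{\omega\in\mathcal P}\frac1{\sin\omega}\Big),\\
G^s(\sigma)&=\frac{LM}{4\pi}\sigma^2+\frac{L-M}{2\pi}\sigma+\frac{\kappa M}{\pi}\sigma+\frac{M\sigma}{\pi^2}\int_0^1[\theta_\alpha(t)+\theta_\beta(t)]\de t .
\end{align*}
The next two theorems comprise the main results of \cite{MSS}, namely Theorems 1.4--1.6, Lemma 1.7 and Theorem 1.8 there.

\begin{thm}\label{thm:pi4}
If $\alpha=\beta=\frac\pi4$, then
\[
N(\sigma)=\frac{LM}{4\pi}\sigma^2+\frac{L+M(2\sqrt2+1)}{2\pi}\sigma+o(\sigma).
\]
\end{thm}

\begin{thm}\label{thm:main}
For all $q$ and $r$, the following hold.
\begin{enumerate}
\item[(a)] $N^e(\sigma)=G^e(\sigma)+O(1)$ and $N^s(\sigma)=G^s(\sigma)+o(\sigma)$.
\item[(b)] $N(\sigma)\ge N^e(\sigma)+N^s(\sigma)+o(\sigma)$.
\item[(c)] Every quasi-eigenvalue $s$ is within $Ce^{-cs}$ of an eigenvalue of \eqref{eq:sloshing}.
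\end{enumerate}
\end{thm}

Our proofs of these theorems use neither Theorem \ref{thm:LPPS} nor any result of \cite{MSS}. If Theorem \ref{thm:LPPS} is added, a few more lines settle \cite[Conjecture 1.9]{MSS}, of which we know no earlier proof.

\begin{thm}\label{thm:equality}
For all $q$ and $r$, we have $N(\sigma)=N^e(\sigma)+N^s(\sigma)+o(\sigma)$.
\end{thm}

\subsection{Our approach}

In \cite{MSS} the integer $n$ is fixed and $\sigma$ is the unknown. This gives infinitely many Dirichlet-to-Neumann operators, which must be controlled uniformly, and quasi-eigenvalues whose gaps shrink as $n$ grows. We fix $\sigma$ instead. Only one operator remains, its approximate eigenvalues have gaps bounded below, and the spectral theorem applies directly.

Section \ref{sec:robin} makes this reduction and treats the angles $\frac\pi4$. Section \ref{sec:construction} obtains both kinds of waves from one formula. Section \ref{sec:counting} counts them by a summation by parts, which replaces the Gauss circle and van der Corput estimates used in \cite{MSS}. Section \ref{sec:analysis} completes the proofs.

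Several ingredients are borrowed. The duality between Steklov and Robin problems is classical; see \cite{Friedlander,AM}. The edge waves are Ursell's \cite{Ursell}. The surface waves and their matching are those of \cite{MSS}, which extends the reflection method of \cite{LPPS}; formula \eqref{eq:fan} is a common way of writing these solutions. The unfolding to a square is also in \cite{MSS}. Radial cutoffs of sector eigenfunctions are standard for Robin Laplacians on polygons \cite{Khalile}. Finally, comparing an exponential sum with its shift is the idea behind the Kusmin--Landau inequality \cite[Chapter 2]{GK}.

\section{The Robin problem and the case \texorpdfstring{$\alpha=\beta=\frac\pi4$}{alpha = beta = pi/4}}\label{sec:robin}

\subsection{Reduction to one operator}

Let $H_\sigma$ be the self-adjoint operator in $L^2(\Sigma)$ with quadratic form $\int_\Sigma|\nabla u|^2-\sigma\int_{\mathcal S}|u|^2$ on $H^1(\Sigma)$, and let $E_1\le E_2\le\cdots$ be its eigenvalues. By Green's formula, a function $u\in C^2(\overline\Sigma)$ satisfying
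\begin{equation}\label{eq:bc}
\dn u=\sigma u\ \text{ on }\mathcal S,\qquad \dn u=0\ \text{ on }\mathcal W
\end{equation}
lies in the domain of $H_\sigma$, and $H_\sigma u=-\Delta u$.

By the min-max principle, $N(\sigma)$ is the largest dimension of a subspace of $H^1(\Omega)$ on which
\[
Q_\sigma(\Phi)=\int_\Omega|\nabla\Phi|^2-\sigma\int_{\Gamma_S}|\Phi|^2
\]
is negative definite. This is also the number of negative eigenvalues of the operator in $L^2(\Omega)$ with form $Q_\sigma$. Separating variables, that operator has the eigenvalues $E_j+\lambda_n^2$. Hence
\begin{equation}\label{eq:duality}
N(\sigma)=\#\{(j,n): E_j+\lambda_n^2<0\}.
\end{equation}

We now describe the numbers that will approximate the $E_j$. For $k\ge0$ put
\[
F_\sigma(k)=\frac{Lk}{\pi}+b\Big(\frac k\sigma\Big),\qquad b=\nu+\kappa+\frac{\vartheta_\alpha+\vartheta_\beta}{\pi}.
\]
The function $b$ is nonincreasing and has a bounded derivative. From now on $\sigma$ is large, so that $\frac L{2\pi}\le F_\sigma'\le\frac L\pi$. In particular,
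\begin{equation}\label{eq:gap}
k^2-\tilde k^2\ge(k-\tilde k)^2\ge\frac{\pi^2}{L^2}\big(F_\sigma(k)-F_\sigma(\tilde k)\big)^2\qquad\text{for } k\ge\tilde k\ge0.
\end{equation}
Since $F_\sigma(0)=\nu+\kappa\in\{0,\frac12,1\}$, for each integer $m\ge1$ there is a unique $k_m\ge0$ with $F_\sigma(k_m)=m$. We have $k_m\ge\frac{\pi}{2L}$, except that $k_1=0$ when $\nu=1$. The \emph{model values} are the entries of the list
\begin{equation}\label{eq:model}
-\frac{\sigma^2}{\sin^2\omega}\quad(\omega\in\mathcal P),\qquad\qquad k_m^2-\sigma^2\quad(m\ge1).
\end{equation}
Let $\widetilde N(\sigma,\eta)$ be the number of pairs $(E,n)$, with $E$ an entry of this list and $n\ge0$, such that $E+\lambda_n^2<\eta$. The following is proved in Section \ref{sec:counting}.

\begin{prop}\label{prop:count}
If $\eta=\eta(\sigma)\to0$ as $\sigma\to\infty$, then $\widetilde N(\sigma,\eta)=G(\sigma)+o(\sigma)$.
\end{prop}

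\subsection{Explicit computation for two angles \texorpdfstring{$\frac\pi4$}{pi/4}}

\begin{proof}[Proof of Theorem \ref{thm:pi4}]
By even reflection in $\mathcal W$, the operator $H_\sigma$ becomes the Robin Laplacian on $(-\frac L2,\frac L2)^2$, restricted to functions that are even in both diagonals. Its spectrum therefore consists of the sums of two Robin eigenvalues of the interval $(-\frac L2,\frac L2)$, taken over unordered pairs of eigenfunctions of the same parity, equal or not.

The interval has two nonpositive eigenvalues $-\tau^2$. The even one is given by $\tau\tanh\frac{\tau L}2=\sigma$, the odd one by $\tau\coth\frac{\tau L}2=\sigma$, and both equal $-\sigma^2+o(1)$. The other eigenfunctions are $\sin(k(x+\frac L2)-\arctan\frac k\sigma)$, where $k>0$ and $kL-2\arctan\frac k\sigma\in\pi\Z$. Thus the other eigenvalues are the $k_m^2$. Each has the parity of exactly one negative eigenvalue.

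Apart from sums of two positive numbers, the spectrum of $H_\sigma$ thus consists of $-2\sigma^2+o(1)$, twice, and of $k_m^2-\sigma^2+o(1)$ for $m\ge1$, with errors uniform in $m$. These are the model values up to $o(1)$. So \eqref{eq:duality} and Proposition \ref{prop:count} give $N=G+o(\sigma)$. To evaluate $G$, substitute $t=\sin\phi$ and integrate by parts:
\[
\int_0^1\arctan\sqrt{1-t^2}\de t=\int_0^{\pi/2}\frac{\sin^2\phi}{1+\cos^2\phi}\de\phi=\frac\pi2(\sqrt2-1).\qedhere
\]
\end{proof}

\section{Construction of quasimodes}\label{sec:construction}

\subsection{Folding an exponential onto a sloping beach}

Write $(x,y)=(\rho\cos\psi,-\rho\sin\psi)$, so that $\Sigma$ lies in the sector $0\le\psi\le\alpha$. For $\mu\in\C$ with $\operatorname{Re}\mu\ge0$, let
\[
w(\rho,\psi)=e^{-\mu x+\sigma y}=e^{-\rho(\mu\cos\psi+\sigma\sin\psi)} .
\]
The lower half-plane consists of $2q$ copies of the sector. We fold it like a fan and add the layers with weights:
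\begin{equation}\label{eq:fan}
v=\sum_{j=0}^{q-1}a_j\big[w(\rho,2j\alpha+\psi)+w(\rho,2(j+1)\alpha-\psi)\big],\qquad
a_j=\prod_{l=1}^{j}\frac{\mu-\sigma\cot l\alpha}{\mu+\sigma\tan l\alpha}.
\end{equation}

\begin{lem}\label{lem:fan}
The function $v$ is smooth on $\R^2$ and satisfies $\Delta v=(\sigma^2+\mu^2)v$. Moreover, $\dn v=0$ on $\{\psi=\alpha\}$ and $\dn v=\sigma v$ on $\{\psi=0\}$.
\end{lem}

\begin{proof}
Each layer is $w$ composed with a linear isometry, which gives the first sentence. Each bracket is even about $\psi=\alpha$, which gives the Neumann condition.

On $\{\psi=0\}$ we have $\dn=-\rho^{-1}\partial_\psi$. Note that $-\rho^{-1}\partial_\psi w=(\sigma\cos\psi-\mu\sin\psi)w$, and put $a_{-1}=a_q=0$. For $0\le j\le q$ and $\gamma=j\alpha$, the coefficient of $w(\rho,2\gamma)$ in $\dn v-\sigma v$ is
\begin{multline*}
(a_j-a_{j-1})(\sigma\cos2\gamma-\mu\sin2\gamma)-\sigma(a_j+a_{j-1})\\
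=-2a_j\sin\gamma\,(\mu\cos\gamma+\sigma\sin\gamma)+2a_{j-1}\cos\gamma\,(\mu\sin\gamma-\sigma\cos\gamma).
\end{multline*}
This vanishes for $j=0$ because $\sin\gamma=0$, for $j=q$ because $\cos\gamma=0$, and for the other $j$ by the definition of $a_j$.
\end{proof}

Call a function \emph{localized} at $A$ if its derivatives of order $0$, $1$ and $2$ are bounded in the sector by $C\sigma^2e^{-c\sigma\rho}$, and the function itself by $Ce^{-c\sigma\rho}$. Its $L^2$ norm is then $O(1/\sigma)$.

\subsection{Edge waves}

Take $\mu=\sigma\cot p\alpha$ with $p$ odd and $0<p<q$. Then $\sigma^2+\mu^2=\sigma^2/\sin^2p\alpha$ and
\[
w(\rho,\psi)=\exp\Big(-\sigma\rho\,\frac{\cos(\psi-p\alpha)}{\sin p\alpha}\Big).
\]
Since $a_j=0$ for $j\ge p$, formula \eqref{eq:fan} evaluates $w$ only at angles in $[0,2p\alpha]$. There the cosine is at least $\cos p\alpha>0$, so $v$ is localized at $A$.

For $l<p$, the $l$-th factor in $a_j$ equals $-\tan((p-l)\alpha)/\tan l\alpha$. Hence $a_{p-1}=(-1)^{p-1}=1$, and $v(\rho,0)$ is $2e^{-\mu\rho}$ plus exponentials that decay faster. Thus $v$ is a fixed nonzero function of $(\sigma x,\sigma y)$, and $\norm v_{L^2(\Sigma)}\ge c/\sigma$.

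\subsection{Surface waves}

Take $\mu=ik$ with $0\le k\le\sigma$. Then $\sigma^2+\mu^2=\sigma^2-k^2$, $|a_j|\le C$ and $|w(\rho,\psi)|=e^{-\sigma\rho\sin\psi}$. All layers but the first and the last evaluate $w$ at angles in $[\alpha,\pi-\alpha]$, so they are localized at $A$. The first and the last add up to $e^{\sigma y}(e^{-ikx}+a_{q-1}e^{ikx})$. Because $\tan l\alpha=\cot(q-l)\alpha$,
\[
a_{q-1}=\prod_{l=1}^{q-1}\frac{ik-\sigma\tan l\alpha}{ik+\sigma\tan l\alpha}=-e^{2i\phi_\alpha},\qquad \phi_\alpha=\vartheta_\alpha\Big(\frac k\sigma\Big)+\frac{q\pi}2 .
\]
Multiplying $v$ by $\frac i2e^{-i\phi_\alpha}$, we obtain a solution
\[
v_A=P+R_A,\qquad P=e^{\sigma y}\sin(kx+\phi_\alpha),\qquad R_A\text{ localized at }A.
\]

At the vertex $B$, the same construction gives the principal part $e^{\sigma y}\sin(k(L-x)+\phi_\beta)$. This equals $\pm P$ when $k=k_m$, because $kL+\phi_\alpha+\phi_\beta=\pi(F_\sigma(k)+J)$. For $k=k_m$ we therefore also have a solution $v_B=P+R_B$ in the sector at $B$, with $R_B$ localized at $B$.

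For these $k$, either $k\ge\frac\pi{2L}$, or else $k=0$, $q$ is odd and $P=\pm e^{\sigma y}$. In both cases, integration over $[\frac L3,\frac{2L}3]\times[-\frac1\sigma,0]$ gives $\norm P_{L^2(\Sigma)}\ge c/\sqrt\sigma$. Hence $\norm{P+R_A+R_B}_{L^2(\Sigma)}\ge c/\sqrt\sigma$ as well.

\subsection{Quasimodes on the triangle}

Fix $d>0$ so small that the closed discs of radius $2d$ about $A$ and $B$ are disjoint, and each misses the side of $\Sigma$ opposite its centre.

\begin{lem}\label{lem:quasi}
For every model value $E\le0$ there is a nonzero $u$ in the domain of $H_\sigma$ with
\[
\norm{(H_\sigma-E)u}\le\eps\norm u,\qquad \eps=e^{-c\sigma},
\]
where the norms are those of $L^2(\Sigma)$. If $E$ comes from an angle $p\alpha$ or $p\beta$ in $\mathcal P$, then $u$ is supported in the disc about $A$ or $B$, respectively.
\end{lem}

\begin{proof}
Let $\chi_A$ be a smooth function of the distance to $A$, equal to $1$ up to distance $d$ and to $0$ beyond $2d$. Define $\chi_B$ likewise. Let $\zeta(y)$ be smooth, equal to $1$ near $y=0$ and to $0$ for $y\le-\frac d2\min(\sin\alpha,\sin\beta)$. Put $\chi_0=(1-\chi_A-\chi_B)\zeta$. All three cutoffs have zero normal derivative on $\partial\Sigma$, and $\chi_0$ vanishes near $\mathcal W$.

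For an edge wave $v$ at $A$, put $U=v$ and $u=\chi_Av$, and similarly at $B$. For $E=k_m^2-\sigma^2$, put
\[
U=P+R_A+R_B,\qquad u=\chi_Av_A+\chi_Bv_B+\chi_0P .
\]
In each case $-\Delta U=EU$, $\norm U\ge c/\sigma$, and every term of $u$ satisfies \eqref{eq:bc}. The difference $U-u$ is
\[
(1-\chi_A)v\qquad\text{or}\qquad (1-\chi_A)R_A+(1-\chi_B)R_B+(1-\chi_A-\chi_B)(1-\zeta)P,
\]
and so it is $O(e^{-c\sigma})$ in $C^2(\overline\Sigma)$. Since $(H_\sigma-E)u=(\Delta+E)(U-u)$ and $|E|\le C\sigma^2$, the lemma follows after decreasing $c$.
\end{proof}

\section{Counting of quasi-eigenvalues}\label{sec:counting}

\subsection{A lattice sum}

\begin{lem}\label{lem:sum}
Let $a>0$, $h\in C[0,1]$ and $f(n)=a\sqrt{T^2-n^2}+h(n/T)$. As $T\to\infty$,
\[
\sum_{0\le n<T}\floor{f(n)}=\frac{\pi a}4T^2+\Big(\frac{a-1}2+\int_0^1h(t)\de t\Big)T+o(T).
\]
\end{lem}

\begin{proof}
Put $g(t)=a\sqrt{1-t^2}$ and write $\{\cdot\}$ for the fractional part. Euler's summation formula gives
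\[
\sum_{0\le n<T}Tg(n/T)=\frac{\pi a}4T^2+\frac a2T+T\int_0^1\big(\{Tt\}-\tfrac12\big)g'(t)\de t .
\]
The last integral tends to $0$ by the Riemann--Lebesgue lemma, since $g'\in L^1$. The terms $h(n/T)$ form a Riemann sum. It remains to show that $\sum\{f(n)\}=T/2+o(T)$. By Weyl's criterion, it suffices to prove $\sum z_n=o(T)$, where $z_n=e^{2\pi ilf(n)}$ and $l$ is any fixed nonzero integer.

Put $\Lambda=e^{2\pi ilg'}$. Then $z_{n+1}=\Lambda(n/T)z_n+o(1)$, uniformly for $n/T$ in a compact subset of $(0,1)$. For continuous $\chi$ with compact support in $(0,1)$, summation by parts gives
\[
\sum_n\chi(\tfrac nT)\big(\Lambda(\tfrac nT)-1\big)z_n=\sum_n\big(\chi(\tfrac{n-1}T)-\chi(\tfrac nT)\big)z_n+o(T)=o(T).
\]
Since $g'$ is strictly monotone, the open set $\{t\in(0,1):\Lambda(t)\ne1\}$ has full measure. Given $\delta>0$, choose a continuous $\varphi$ with compact support in this set, with $0\le\varphi\le1$ and $\int\varphi>1-\delta$. Taking $\chi=\varphi/(\Lambda-1)$, we get
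\[
\Big|\sum_{0\le n<T}z_n\Big|\le\sum_{0\le n<T}\big(1-\varphi(\tfrac nT)\big)+o(T)\le\delta T+o(T).\qedhere
\]
\end{proof}

\subsection{Counting edge waves and surface waves}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Each $\omega\in\mathcal P$ contributes $\frac{M\sigma}{\pi\sin\omega}+O(1)$ pairs. The values $k_m^2-\sigma^2$ contribute $O(1)$ pairs with $\lambda_n\ge\sigma$.

For $\lambda_n<\sigma$, put $K_n=\sqrt{\sigma^2-\lambda_n^2}$. Fix $\delta>0$ and take $\sigma$ so large that $|\eta|<(\pi\delta/L)^2$. By \eqref{eq:gap},
\[
\floor{F_\sigma(K_n)-\delta}\le\#\{m\ge1:k_m^2<K_n^2+\eta\}\le\floor{F_\sigma(K_n)+\delta}.
\]
Sum over $n$ using Lemma \ref{lem:sum} with $T=M\sigma/\pi$, $a=L/M$ and $h(t)=b(\sqrt{1-t^2})\pm\delta$. The two bounds add up to $G^s(\sigma)+(\nu\pm\delta)M\sigma/\pi+o(\sigma)$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
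The formula for $N^e$ is a count of arithmetic progressions.

For $N^s$, fix $n$ and regard $s=\sqrt{k^2+\lambda_n^2}$ as a function of $k>0$. Condition \eqref{eq:quant} says that $F_s(k)=Lk/\pi+b(k/s)$ is an integer. The derivative of $k/s$ is $\lambda_n^2/s^3\le1/s$. So $F_s(k)$ increases with $k$ once $s\ge s_0$, where $s_0$ does not depend on $n$.

If $s_0\le\lambda_n<\sigma$, the solutions $s<\sigma$ therefore correspond to the integers strictly between $\nu+\kappa$ and $F_\sigma(K_n)$. Their number is $\#\{m\ge1:k_m<K_n\}-\nu$. For the finitely many smaller $n$ the same holds up to $O(1)$, since a nonconstant analytic function takes integer values only finitely often on a compact interval. Summing over $n$ gives $N^e(\sigma)+N^s(\sigma)=\widetilde N(\sigma,0)+O(1)$, and Proposition \ref{prop:count} applies.
\end{proof}

\section{Quasimode analysis}\label{sec:analysis}

\subsection{From quasimodes to eigenvalues}

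\begin{prop}\label{prop:match}
To each entry $E\le0$ of the list \eqref{eq:model} one can assign an index $j$ with $|E_j-E|\le\eps$, in such a way that different entries receive different indices.
\end{prop}

\begin{proof}
By the spectral theorem, if $\norm{(H_\sigma-E)u}\le\eps\norm u$ on a subspace $V$ of the domain, then $[E-\eps,E+\eps]$ contains at least $\dim V$ eigenvalues. Lemma \ref{lem:quasi} supplies a one-dimensional $V$ for each entry.

Two entries coincide only if they come from edge waves at different corners. Their quasimodes then have disjoint supports, so the inequality holds on their two-dimensional span. By \eqref{eq:gap} and \eqref{eq:model}, unequal entries differ by at least $\pi^2/L^2$, so the corresponding intervals are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:duality} and Propositions \ref{prop:match} and \ref{prop:count},
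\[
N(\sigma)\ge\widetilde N(\sigma,-\eps)=G(\sigma)+o(\sigma).
\]
By part (a), the right side is $N^e(\sigma)+N^s(\sigma)+o(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
We may assume that $s$ is large. If $s$ belongs to the index $n$, then $-\lambda_n^2$ is a model value for $\sigma=s$. By Proposition \ref{prop:match}, the operator with form $Q_s$ has an eigenvalue in $[-\eps,\eps]$, say the $j$-th.

Write $D=\int_\Omega|\nabla\Phi|^2$ and $I=\int_{\Gamma_S}|\Phi|^2$. The Poincaré inequality gives $\int_\Omega|\Phi|^2\le C(D+I)$. Hence $D-sI\le C\eps(D+I)$ on a subspace of dimension $j$, and $D-sI\ge-C\eps(D+I)$ on a subspace of codimension $j-1$. By the min-max principle for $D/I$, the $j$-th sloshing eigenvalue is $s+O(s\eps)$.
\end{proof}

\subsection{The conjectured upper bound}

The negative eigenvalues of $H_\sigma$ are counted by the planar sloshing problem. We show that, for most $\sigma$, this count leaves no room for eigenvalues other than those already found.

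\begin{proof}[Proof of Theorem \ref{thm:equality}]
Since $\vartheta_\alpha(1)=-\sum_{j=1}^{q-1}(\frac\pi2-j\alpha)=-\frac\pi4(q-1)$, we have
\[
X(\sigma):=J+F_\sigma(\sigma)=\frac{L\sigma}\pi+\frac12+\frac{q+r}4 .
\]
Theorem \ref{thm:LPPS} thus says that $X(\tau_j)=j+o(1)$.

Fix $0<\delta<\frac12$, and suppose first that $\sigma$ is large and $\operatorname{dist}(X(\sigma),\Z)\ge\delta$. As in Section \ref{sec:robin}, the number of negative eigenvalues of $H_\sigma$ is $\#\{j:\tau_j<\sigma\}$, and this equals $\floor{X(\sigma)}$. The number of nonpositive model values is $J+\floor{F_\sigma(\sigma)}=\floor{X(\sigma)}$ as well. By \eqref{eq:gap}, they are all at most $-(\pi\delta/L)^2$. So the eigenvalues assigned to them in Proposition \ref{prop:match} are negative, and they exhaust the negative spectrum. Therefore
\[
N(\sigma)\le\widetilde N(\sigma,\eps)=G(\sigma)+o(\sigma).
\]

For any large $\sigma$, the interval $[\sigma,\sigma+2\pi\delta/L]$ contains a point to which this applies. Since $N$ is nondecreasing, $N(\sigma)\le G(\sigma)+C\delta\sigma+o(\sigma)$. Letting $\delta\to0$ and using Theorem \ref{thm:main} completes the proof.
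\end{proof}

\subsection{Discussion}

The form of the angles enters through Lemma \ref{lem:fan}, where the fan must close up after $2q$ layers. We do not treat other angles. Nor do we address the finer conjecture of \cite{MSS} that the quasi-eigenvalues are asymptotically complete.

\end{document}
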